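\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\phi}{\varphi}
\newcommand{\define}{\textbf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Toric degenerations by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
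\keywords{Okounkov body, toric variety, degeneration}

\begin{abstract}
A theorem of Anderson says that a projective variety whose Okounkov semigroup is finitely generated degenerates to a toric variety, compatibly with torus actions, birational maps, and restriction to the flag. We prove it by rescaling local coordinates and counting dimensions, without using any equations for the variety. An example shows that the limit of a birational morphism must in general be understood as a rational map.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, a $d$-dimensional projective variety $X$ over $k$, and a nonzero linear system $V\subseteq H^0(X,\cL)$. Products of $m$ sections from $V$ span a space $V^m\subseteq H^0(X,\cL^{\otimes m})$, and $R(V)=\bigoplus_{m\geq0} V^m$ is the homogeneous coordinate ring of the closed image $X(V)$ of $X$ in $\P(V)$. Fix also a flag $X=Y_0\supset Y_1\supset\cdots\supset Y_d$ of subvarieties, with $Y_r$ of codimension $r$ and nonsingular at the point $Y_d$. Successive orders of vanishing along the flag give a valuation $\nu$, and from it a semigroup $\Gamma(V)\subseteq\N\times\N^d$ and an \emph{Okounkov body} $\Delta(V)\subseteq\R^d$. This construction, recalled in \S\ref{s:ok}, is due to Okounkov \cite{ok}, Kaveh--Khovanskii \cite{kk}, and Lazarsfeld--Musta\c{t}\u{a} \cite{lm}.

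The purpose of this article is to give a short proof of the following theorem of Anderson \cite[Theorem~1.1]{an}.

\begin{theorem}\label{t:main}
Assume that $\Gamma=\Gamma(V)$ is finitely generated.
\begin{enumerate}
\item There is a flat projective family $\XX=\Proj\RR\to\A^1$ which is trivial with fiber $X(V)$ away from $0$, and whose zero fiber is the possibly non-normal toric variety $X_0=\Proj k[\Gamma]$. Normalizing $X_0$ gives the toric variety of the polytope $\Delta(V)$.

\medskip
\item If a torus $T$ acts on $(X,\cL)$, preserving $V$ and each $Y_r$, then the family is $T$-equivariant.

\medskip
\item Let $V'\subseteq V$ have finitely generated semigroup $\Gamma'$ and induce a birational morphism $\phi\colon X(V)\to X(V')$. The two families can be chosen so that $\RR'\subseteq\RR$ as graded $k[t]$-algebras. The resulting map $\Phi\colon\XX\dashrightarrow\XX'$ over $\A^1$ restricts to $\phi$ for $t\neq0$, and for $t=0$ to the birational toric map $\phi_0$ given by $\Gamma'\subseteq\Gamma$. If $V'$ has no base points on $X(V)$, then $\Phi$ is a morphism.

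\medskip
\item If $Y_r$ is not contained in the base locus of $V$, then its image $Y_r(V)\subseteq X(V)$ degenerates in a closed flat subfamily of $\XX$. The limit is the toric subvariety of $X_0$ belonging to the face $\Delta(V)\cap(\{0\}^r\times\R^{d-r})$.
\end{enumerate}
\end{theorem}

\noindent
Three points in the statement need comment. In (a), the polytope is taken with the lattice determined by $\Gamma$, which is $\Z^d$ when $X\dashrightarrow X(V)$ is birational; see \S\ref{s:ok} and \S\ref{ss:lattice}. In (d), we have corrected an interchange of $r$ and $d-r$ in the formula for the face. Finally, \cite{an} writes $\Phi$ in (c) as a morphism. What is constructed there, as here, is the homomorphism $\RR'\to\RR$ \cite[Proposition~5.16]{an}, that is, a morphism between the families of affine cones. If $V'$ is allowed base points, the assertion that $\Phi$ is defined everywhere on the projective family is false, however the families are chosen. A counterexample on $\P^1\times\P^1$ is given in \S\ref{ss:counter}.

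Anderson's proof, modeled on those of Caldero \cite{ca} and Alexeev--Brion \cite{ab}, works with relations. It identifies the associated graded ring of $R(V)$ with $k[\Gamma]$, presents that ring, lifts the relations to $R(V)$, and shows that the lifts form a Gr\"obner basis. It then chooses a weight adapted to the lifts, invokes the flatness of Gr\"obner degenerations, and identifies the family with a Rees algebra in order to obtain (b)--(d). The proof below omits all of these steps except the choice of a weight, which is now read off from the generators of $\Gamma$. Rescaling the local coordinates by this weight sends suitable sections to their leading monomials. The algebra they generate is flat because it is torsion-free, and the single chain of inequalities \eqref{e:count} identifies all its fibers.

The ingredients have precedents. Rescaling Taylor expansions, one linear system at a time, is the method of Ito \cite{ito}, Kaveh \cite{ka}, and Witt Nystr\"om \cite{wn}. Kaveh's construction is the closest to ours. It needs no finite generation, but its special fiber is only a torus, and the closure of the family may acquire further components. For subalgebras of a polynomial ring, choosing a weight from the generators and comparing initial spaces are familiar from the theory of SAGBI bases; see \cite{chv}, \cite[Chapter~11]{st}, and \cite[\S\S2--3]{bc}. Degenerations from Rees algebras of valuations were studied by Teissier \cite{te}. The contribution here is to rescale a lift of a whole generating set of $\Gamma$, and to observe that a rank count then gives the theorem with no presentation at all.

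Our argument uses power series, so it concerns flag valuations, which are the setting of Theorem~\ref{t:main}. We do not reprove the auxiliary result on abstract valuations in \cite[Proposition~5.1]{an}.

\section{Power series and weights}\label{s:series}

The lexicographic order is a well-ordering of $\N^d$ compatible with addition. For a nonzero series $f\in k[[y]]=k[[y_1,\ldots,y_d]]$, let $\nu(f)$ be the smallest exponent occurring in $f$, so that $\nu(fg)=\nu(f)+\nu(g)$. For a subspace $E$, let $\nu(E)$ denote the set of values of its nonzero elements.

We use two well-known facts; compare \cite[Lemma~1.3]{lm} for the first, and \cite[Lemma~3.2]{ca} or \cite[\S4]{wn} for the second.

\begin{lemma}\label{l:dim}
A finite-dimensional subspace $E\subseteq k[[y]]$ has $\dim E=\#\nu(E)$.
\end{lemma}

\begin{proof}
If $E\neq0$, let $u$ be the least element of $\nu(E)$. The coefficient of $y^u$ is a nonzero linear form on $E$, and its kernel has value set $\nu(E)\smallsetminus\{u\}$. Now use induction on $\dim E$.
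\end{proof}

Given a positive integer $N$, define the \define{weight} of $a\in\N^d$ by
\[
 w(a)=a_1N^{d-1}+a_2N^{d-2}+\cdots+a_d.
\]

\begin{lemma}\label{l:weight}
If $a<b$ in $\N^d$ and all coordinates of $a$ are less than $N$, then $w(a)<w(b)$.
\end{lemma}

\begin{proof}
If $a$ and $b$ first differ in position $j$, then
\[
 w(b)-w(a)\geq N^{d-j}-(N-1)\sum_{i>j}N^{d-i}=1. \qedhere
\]
\end{proof}

\noindent
Since $b$ is unrestricted, the lemma controls all the higher terms of a power series at once.

\section{Okounkov bodies}\label{s:ok}

Choose regular parameters $y_1,\ldots,y_d$ at $Y_d$ such that $y_1,\ldots,y_r$ locally cut out $Y_r$ for each $r$, and choose a local generator $s$ of $\cL$. Taylor expansion gives an embedding
\[
 R=R(V)\subseteq k[[y]][s],
\]
with the grading given by the degree in $s$. The order of a section along $Y_1$ is the exponent of the largest power of $y_1$ dividing its expansion, restriction to $Y_1$ sets $y_1=0$, and so on down the flag. The flag valuation of a section is therefore the valuation $\nu$ of \S\ref{s:series}, applied to its expansion. One defines
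\[
 \Gamma=\Gamma(V)=\{(m,u)\mid u\in\nu(V^m)\},\qquad
 \Delta(V)=\{u\mid(1,u)\in\Cone(\Gamma)\},
\]
where $\Cone(\Gamma)$ is the closed convex cone spanned by $\Gamma$. We regard $k[\Gamma]$ as the span of the monomials $s^my^u$ with $(m,u)\in\Gamma$. By Lemma~\ref{l:dim},
\begin{equation}\label{e:hilb}
 \dim V^m=\dim k[\Gamma]_m \quad\text{for all } m.
\end{equation}

From now on, suppose $\Gamma$ is generated by $(m_1,u_1),\ldots,(m_n,u_n)$, with $m_i\geq1$. Then $\Delta(V)$ is the convex hull of the points $u_i/m_i$. The \define{toric variety of} $\Delta(V)$, for the lattice $\Z\Gamma$, is $\Proj k[\Cone(\Gamma)\cap\Z\Gamma]$. We quote one standard fact: for a finitely generated subsemigroup $\Gamma$ of a lattice, $k[\Cone(\Gamma)\cap\Z\Gamma]$ is the normalization of $k[\Gamma]$ \cite[Proposition~7.25]{ms}. Taking $\Proj$ shows that the toric variety of $\Delta(V)$ is the normalization of $X_0=\Proj k[\Gamma]$, which is the last assertion of Theorem~\ref{t:main}(a).

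The dense torus of $X_0$ has character group
\begin{equation}\label{e:lattice}
 M=\{u\mid(0,u)\in\Z\Gamma\}=\{\nu(f)-\nu(g)\mid f,g\in V^m\smallsetminus\{0\},\ m\geq0\}.
\end{equation}
This is the value group of the subfield $k(X(V))\subseteq k(X)$. In particular, $M=\Z^d$ if the two fields agree (cf.\ \cite[\S5]{ito}).

\section{Degenerations}\label{s:deg}

Choose sections $f_i\in V^{m_i}$ with lowest term $s^{m_i}y^{u_i}$, and define $w$ using any $N$ greater than all coordinates of $u_1,\ldots,u_n$. Set
\[
 F_i=t^{-w(u_i)}f_i \qquad\text{and}\qquad \RR=k[t][F_1,\ldots,F_n]\subseteq R[t,t^{-1}].
\]
We grade these rings by the degree in $s$, so $\RR_0=k[t]$.

The \define{rescaling} $y^u\mapsto t^{w(u)}y^u$, which fixes $s$ and $t$, defines a ring homomorphism
\[
 \sigma\colon R[t,t^{-1}]\to k[s,y]((t)),
\]
because only finitely many exponents have any given weight. If $\sigma(F)$ involves no negative powers of $t$, we say that $F$ \define{has a limit}, and write $\lim F\in k[s,y]$ for the coefficient of $t^0$.

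\begin{proposition}\label{p:deg}
The $k[t]$-algebra $\RR$ is flat, $\RR[t^{-1}]=R[t,t^{-1}]$, and taking limits gives an isomorphism of graded rings $\RR/t\RR\cong k[\Gamma]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:weight}, every exponent of $f_i$ other than $u_i$ has weight greater than $w(u_i)$. Hence $F_i$ has the limit $s^{m_i}y^{u_i}$. These monomials generate $k[\Gamma]$, so $\lim$ is a surjective graded homomorphism $\RR/t\RR\to k[\Gamma]$.

The $k[t]$-module $\RR_m$ is generated by the finitely many products of the $F_i$ having degree $m$. It is torsion-free, hence free, and so $\RR$ is flat. If $E_m\subseteq V^m$ is the span of the corresponding products of the $f_i$, then $\RR_m[t^{-1}]=E_m[t,t^{-1}]$. Therefore
\begin{equation}\label{e:count}
 \dim k[\Gamma]_m\leq\dim(\RR_m/t\RR_m)=\rank\RR_m=\dim E_m\leq\dim V^m.
\end{equation}
The two ends agree, by \eqref{e:hilb}. Equality on the left says that the surjection is an isomorphism, and equality on the right says that $\RR[t^{-1}]=R[t,t^{-1}]$.
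\end{proof}

\begin{corollary}\label{c:limit}
The ring $\RR$ consists of all elements of $R[t,t^{-1}]$ that have a limit. In particular, it does not depend on the choice of the $f_i$.
\end{corollary}

\begin{proof}
Suppose $F$ has a limit, and take the least $e\geq0$ with $t^eF\in\RR$. If $e>0$, then $\lim t^eF=0$. The proposition gives $t^eF\in t\RR$, contradicting the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Take $\XX=\Proj\RR$ and apply Proposition~\ref{p:deg}. The normalization was identified in \S\ref{s:ok}.

\medskip
(b) Since $T$ preserves the flag, it preserves $\nu$. The sections in $V^{m_i}$ of value at least $u_i$, together with $0$, thus form a representation of $T$. It is spanned by eigenvectors, one of which must have value exactly $u_i$. So we may take each $f_i$ to be an eigenvector. Letting $T$ fix $t$, we see that $\RR\subseteq R[t,t^{-1}]$ is generated by eigenvectors, and $T$ acts on $\XX$ over $\A^1$, extending its action on $X(V)$. The monomials of $k[\Gamma]$ are eigenvectors as well, so $T$ acts on $X_0$ through its dense torus.

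\medskip
(c) Write $R'=R(V')$, and use one $N$ that is large enough for both semigroups. Corollary~\ref{c:limit} gives $\RR'\subseteq\RR$. By Proposition~\ref{p:deg}, this inclusion specializes to $R'\subseteq R$ for $t\neq0$ and to $k[\Gamma']\subseteq k[\Gamma]$ for $t=0$. It defines a morphism $\Phi$ to $\XX'$ away from the common zero locus $Z\subseteq\XX$ of the positive-degree elements of $\RR'$. As the specializations are inclusions of domains, $Z$ contains no fiber. Away from $t=0$, the map $\Phi$ extends as $\phi\times\mathrm{id}$, and on $X_0$ it is $\phi_0$. Since $X(V)$ and $X(V')$ have the same function field, \eqref{e:lattice} shows that $\phi_0$ is an isomorphism on dense tori.

Suppose now that $V'$ has no base points on $X(V)$. Then $Z\subseteq X_0$, and $R$ is a finite $R'$-module. By birationality, homogeneous generators of this module are quotients of homogeneous elements of $R'$. A common denominator $c\in(V')^e$ satisfies $cR\subseteq R'$, whence $(e,\nu(c))+\Gamma\subseteq\Gamma'$. Thus the $k[\Gamma']$-module $k[\Gamma]$ is isomorphic to an ideal of $k[\Gamma']$, and is finitely generated. It follows that $k[\Gamma]/k[\Gamma']_+k[\Gamma]$ is finite-dimensional, so $Z$ is empty.

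\medskip
(d) Let $W\neq0$ be the restriction of $V$ to $Y_r$, so that $Y_r(V)=\Proj R(W)$. On expansions, the restriction $\rho\colon R\to R(W)$ sets $y_1=\cdots=y_r=0$. Identify $\N^{d-r}$ with $H=\{0\}^r\times\N^{d-r}$. Exponents in $H$ precede all others. Hence a nonzero section $f$ has $\rho(f)\neq0$ exactly when $\nu(f)\in H$, and then $\rho(f)$ has the same lowest term as $f$. This gives
\[
 \Gamma(W)=\Gamma\cap(\N\times H).
\]
Since all coordinates are nonnegative, $\Gamma(W)$ is generated by those $(m_i,u_i)$ with $u_i\in H$, and $\Delta(W)$ is the face $\Delta(V)\cap(\{0\}^r\times\R^{d-r})$.

Form the algebra $\RR_W$ of Proposition~\ref{p:deg} from the sections $\rho(f_i)$ with $u_i\in H$, keeping the same $N$. Its generators are the corresponding $\rho(F_i)$, and $\rho$ kills the remaining $F_i$. So $\rho$ maps $\RR$ onto $\RR_W$, embedding the flat family $\Proj\RR_W$ in $\XX$. Because $\rho$ commutes with rescaling, the map on zero fibers is the surjection $k[\Gamma]\to k[\Gamma(W)]$ that kills the monomials off the face.
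\end{proof}

\section{Examples}\label{s:examples}

\subsection{A plane cubic}

For a curve, $w(u)=u$ and there is no weight to choose. Take the cubic $x^3+x^2z+xz^2+y^3=0$ of \cite[Examples~5.3 and~5.9]{an}, in characteristic other than $3$, with the flag point $[0,0,1]$. The sections $x,y,z$ vanish to orders $3,1,0$. Sums of $m\geq1$ of these numbers take $3m=\dim V^m$ values, so $(1,3)$, $(1,1)$, $(1,0)$ generate $\Gamma$. Thus $\RR$ is generated over $k[t]$ by $\xi=t^{-3}x$, $\eta=t^{-1}y$, and $z$. Substituting into the cubic recovers Anderson's family
\[
 t^6\xi^3+t^3\xi^2z+\xi z^2+\eta^3=0,
\]
whose zero fiber is cuspidal.

\subsection{The lattice}\label{ss:lattice}

On $\P^2$ with a coordinate flag, let $V\subseteq H^0(\P^2,\O(3))$ be spanned by $1$, $y_1^3$, $y_2^3$, $y_1y_2$. Here $R=k[\Gamma]$, and $X_0=X(V)$ is the normal singular cubic surface $z_0z_1z_2=z_3^3$. The Okounkov body is the triangle with vertices $(0,0)$, $(3,0)$, $(0,3)$, which would define $\P^2$ if taken with the lattice $\Z^2$. So the lattice in Theorem~\ref{t:main}(a) cannot in general be replaced by $\Z^d$.

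\subsection{A counterexample}\label{ss:counter}

We show that the map $\Phi$ of Theorem~\ref{t:main}(c) need not be a morphism, even when $V$ is complete and very ample and $\phi$ is an isomorphism.

Let $X=\P^1\times\P^1$, with affine coordinates $a,b$. Take $Y_1$ to be the diagonal and $Y_2$ the origin, with $y_1=a-b$ and $y_2=b$. For $p\geq q$, view $V_{p,q}=H^0(X,\O(p,q))$ as the polynomials of degree at most $p$ in $a$ and at most $q$ in $b$. The section $(a-b)^ia^jb^l$ has value $(i,j+l)$, so
\[
 \nu(V_{p,q})\supseteq\{(i,h)\in\Z^2\mid 0\leq i\leq q,\ 0\leq h\leq p+q-2i\}.
\]
The right side has $(p+1)(q+1)$ elements, so equality holds by Lemma~\ref{l:dim}. Since $(V_{p,q})^m=V_{mp,mq}$, the semigroup $\Gamma(V_{p,q})$ consists of all lattice points of a rational polyhedral cone, and is finitely generated.

Now let $V=V_{2,2}$, and let $V'=V_{2,1}\subseteq V$ be the subsystem with fixed divisor $\{b=\infty\}$. Both define embeddings of $X$, so $\phi$ is an isomorphism. The body $\Delta(V)$ is the triangle with vertices $(0,0)$, $(2,0)$, $(0,4)$, and $X_0$ is the quadric cone $\P(1,1,2)$. The body $\Delta(V')$ is the trapezoid with vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,3)$, and $X'_0$ is the Hirzebruch surface $\mathbf{F}_2$.

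There is no surjective morphism $X_0\to X'_0$: two fibers of the ruling of $\mathbf{F}_2$ would pull back to disjoint curves, whereas any two curves on a quadric cone meet. On the other hand, a morphism of proper flat families over $\A^1$ which is surjective away from $0$ has closed and dense image, so it is also surjective over $0$. Hence no proper flat families with these fibers admit a morphism extending $\phi$.

\end{document}
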